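\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbf{P}}

\title{Obstruction theory for geometric stacks with non-smooth atlases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A20, 14A30, 13D03, 18N50}
\keywords{Geometric stacks, derived algebraic geometry, cotangent complex, flat topology}

\begin{document}

\begin{abstract}
To\"en and Vezzosi proved that geometric stacks have an obstruction theory under ``Artin's conditions'', which ask that atlases be formally smooth and have sections \'etale locally. We remove both requirements in derived algebraic geometry. A geometric $n$-stack whose atlases are flat, with flat cotangent complex, has an obstruction theory and is nilcomplete. No finiteness, countability or quasi-compactness is assumed. For quasisyntomic atlases the same holds for square zero extensions with finitely generated kernel. The atlas of the stack itself may be an arbitrary fpqc cover, as long as the diagonal is of one of these kinds.

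Covers in these topologies need not lift along square zero extensions. The proof rests instead on the construction of a new atlas, whose cotangent complex has bounded projective dimension.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Reminders on obstruction theory}

A derivation $\delta:A\to A\oplus M$, with $M$ a connected module, defines a square zero extension $A\times_{A\oplus M}A$ of $A$ with kernel $M[-1]$. A stack has an \emph{obstruction theory} if it preserves these fiber products and has a cotangent complex. The main theorem of the infinitesimal theory of \cite{hagII}, Thm.~1.4.3.2, gives an obstruction theory for every stack that is geometric with respect to a topology $\tau$ and a class of morphisms $\PP$ satisfying Artin's conditions. Roughly, morphisms in $\PP$ must be formally smooth, and covers in $\PP$ must be refined by formally \'etale ones.

This applies to derived Artin stacks \cite[Cor.~2.2.3.3]{hagII}. By a theorem of To\"en \cite{to} it also applies to stacks with fppf atlases, because these have smooth atlases. Many natural atlases are not of finite presentation, for instance those of the Eilenberg--MacLane stacks of affine group schemes, and neither result applies to them.

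\subsection*{The setting}

We work with simplicial commutative rings. For $d\geq 0$, let $\PP_d$ be the class of flat morphisms whose cotangent complex has Tor-amplitude $\leq d$, and let $\tau_d$ be the topology it generates. The class $\PP_0$ contains the ind-smooth morphisms and the regular morphisms of noetherian rings. The class $\PP_1$ consists of the quasisyntomic morphisms, in the sense of \cite{bms} without completion. Artin's conditions fail for $(\tau_d,\PP_d)$, already for $d=0$ (\S\ref{s:fail}).

\subsection*{Infinitesimal theory}

Our main result is Thm.~\ref{t:main}. It says the following, for every $n$.
\begin{itemize}
\item Every $n$-geometric stack for $(\tau_0,\PP_0)$ has an obstruction theory.
\item Every $n$-geometric stack for $(\tau_d,\PP_d)$ has an obstruction theory with respect to the $d$-connective modules $M$ for which $\pi_d(M)$ is finitely generated. For $d=1$ this covers all square zero extensions with finitely generated kernel.
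\item All these stacks are nilcomplete.
\item The same conclusions hold for an fpqc stack with an arbitrary flat atlas, provided its diagonal is representable by stacks of the above kind.
\end{itemize}
In particular, an fpqc stack with a flat atlas has an obstruction theory whenever its diagonal is representable by schemes, algebraic spaces or Artin $n$-stacks (Cor.~\ref{c:fpqc}). We also obtain the deformation theory of cohomology with coefficients in any flat affine commutative group scheme over a noetherian ring (Cor.~\ref{c:group}).

\subsection*{Changing the atlas}

The usual proof lifts a cover along the square zero extension. This cannot be done here: we give an ind-smooth cover none of whose refinements lifts (Prop.~\ref{p:nolift}). The reason is that flat modules can have large projective dimension.

We prove instead that every geometric stack $X$ has an atlas $\{W\to X\}$ with $\LL_{W/X}$ of projective amplitude $\leq d+1$ (Thm.~\ref{t:atlas}). This is our substitute for the smooth atlas of \cite{to}. The affine scheme $W$ is the space of vertices of a homotopy limit of countable approximations to a simplicial presentation of $X$. It is not a refinement of the given atlas; the given atlas maps to it.

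\subsection*{The flat topology}

The statement one would most like is that every stack with flat atlases at all levels has an obstruction theory. We neither prove nor disprove it. Our theorem allows an arbitrary flat atlas for the stack, but not for its diagonal. We also do not know whether finite generation is needed when $d=1$; Rem.~\ref{r:fg} shows where it is used. Finally, we treat only simplicial commutative rings, and not the other contexts of \cite{hagII}.

\subsection*{Relations with other works}

The induction on $n$, and the recovery of the cotangent complex from loop stacks, come from \cite[\S 1.4]{hagII}. Savage \cite{sa} extends Thm.~1.4.3.2 of \cite{hagII} to derived analytic contexts, under analogues of Artin's conditions. Descent results for infinitesimal cohesiveness of analytic stacks are in \cite[App.~A]{alrs}, and cotangent complexes of pro-objects in Artin stacks are studied in \cite{he}.

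Presentations of geometric stacks by hypergroupoids, and their use in deformation theory, are due to Pridham \cite{pr}. We reprove the existence of such presentations in the form we need. Approximation of flat covers by countable ones goes back to Waterhouse \cite{wa}; see \cite{ab} for its limits. Our formula for $W$ is that of Bousfield and Kan \cite{bk}. Splitting an extension by a symmetric algebra, as in Lem.~\ref{l:kill}, is a device of Deligne \cite[\S 7]{de}. Bhatt and Scholze lift quasisyntomic covers to prisms in \cite[Prop.~7.11]{bs}. For group schemes of finite presentation, results of the type of Cor.~\ref{c:group} are in \cite[\S 5]{cs}.

\subsection*{Notations and conventions}

We follow \cite{hagII} for universes and for geometric stacks. Thus stacks satisfy hyperdescent, $(-1)$-geometric means affine, and an atlas is a possibly infinite family of affines. We use $\infty$-categorical language, and all limits, colimits and tensor products are derived. A \emph{ring} is a simplicial commutative ring. We work over $\mathbb{Z}$; a stack over $k$ is a stack with a morphism to $\Spec k$.

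Modules are stable modules, graded homologically. A module $M$ is \emph{$r$-connective} if $\pi_i(M)=0$ for $i<r$. A ring or module is \emph{countable} if all its homotopy groups are. We write $[L,N]=\pi_0\Map(L,N)$.

\section{Preliminaries on commutative algebra}

\subsection{Amplitudes}

\begin{df}
Let $L$ be a bounded below $B$-module. It has \emph{Tor-amplitude $\leq d$} if $\pi_i(L\otimes_BN)=0$ for all $i>d$ and all discrete $N$. It has \emph{projective amplitude $\leq e$} if $[L,N]=0$ for all $(e+1)$-connective $N$.
\end{df}

Both conditions depend only on $L\otimes_B\pi_0(B)$. For the second, use the Postnikov tower of $N$. Both are stable under base change, extensions, fibers, and direct sums that are bounded below. Tor-amplitude can be checked after a faithfully flat base change. It can also be checked on the modules $N=\pi_0(B)/\mathfrak a$ with $\mathfrak a$ finitely generated. A connective module is flat exactly when it has Tor-amplitude $\leq0$.

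\begin{lem}\label{l:count}
If $B$ and $L$ are countable and $L$ has Tor-amplitude $\leq d$, then $L$ has projective amplitude $\leq d+1$.
\end{lem}

\begin{proof}
Represent $L\otimes_B\pi_0(B)$ by a bounded below complex of countably generated free modules. It is exact in degrees $>d$, and the cokernel of the differential into degree $d$ is flat and countably presented. By Lazard's theorem this cokernel is the colimit of a sequence of finite free modules, so it has projective dimension $\leq1$.
\end{proof}

\subsection{Some classes of flat morphisms}

\begin{df}
A morphism $A\to B$ is in $\PP_d$ if it is flat and $\LL_{B/A}$ has Tor-amplitude $\leq d$. It is a \emph{$\PP_d$-cover} if it is also faithfully flat. A family of morphisms in $\PP_d$ is a \emph{$\tau_d$-covering} if some finite subfamily is jointly surjective. The \emph{flat topology} is defined in the same way with all flat morphisms.
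\end{df}

\begin{lem}\label{l:P}
\begin{enumerate}
\item Morphisms in $\PP_d$, and $\PP_d$-covers, are stable under composition, base change and filtered colimits.
\item If $B\to C$ is a $\PP_d$-cover and the composite $A\to B\to C$ is in $\PP_d$, then $A\to B$ is in $\PP_d$.
\item Let $A'\to A$ be surjective on $\pi_0$, with nilpotent kernel. An $A'$-algebra $B'$ is faithfully flat (resp.\ a $\PP_d$-cover) if $B'\otimes_{A'}A$ is so over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the corresponding properties of flatness and of $\LL$. In (2), $B$ is flat over $A$, and $\LL_{B/A}\otimes_BC$ is the fiber of $\LL_{C/A}\to\LL_{C/B}$. For (3), a discrete $A'$-module has a finite filtration whose quotients are discrete $A$-modules, and similarly for $B'$.
\end{proof}

Modules satisfy flat hyperdescent; the proof of \cite[Lem.~2.2.2.13]{hagII} uses only flatness. So $(\tau_d,\PP_d)$ defines a HAG context.

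\begin{lem}\label{l:kill}
Let $L$ be a $B$-module of Tor-amplitude $\leq d$ and projective amplitude $\leq d+1$. Let $e:L\to B^r[d+1]$ be a morphism, with $r$ finite. There is a $\PP_0$-cover $B\to B_1$ such that $e\otimes_BB_1=0$ and $\LL_{B_1/B}$ has projective amplitude $\leq1$.
\end{lem}

\begin{proof}
Taking tensor products of covers, we may assume $r=1$. Killing the negative homotopy groups of $L[-d]$ gives a cofiber sequence $Q\to L[-d]\to N$. Here $N$ is connective, and $Q$ is a finite extension of free modules placed in negative degrees. So $N$ is flat, of projective amplitude $\leq1$. Since $[Q,B[1]]=0$, the morphism $e[-d]$ factors through some $N\to B[1]$. Let $B\to E\to N$ be the corresponding extension, and put
\[B_1=\Sym_B(E)\otimes_{\Sym_B(B)}B,\]
where the generator of $\Sym_B(B)$ is sent to $1\in B$.

The module $N$ is a filtered colimit of finite free modules \cite[Thm.~7.2.2.15]{ha}, over each of which the extension splits. Hence $B_1$ is a filtered colimit of polynomial $B$-algebras, and $\LL_{B_1/B}\simeq N\otimes_BB_1$. The unit $B\to B_1$ extends to $E$, so the composite $N\to B[1]\to B_1[1]$ vanishes.
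\end{proof}

\subsection{Square zero extensions}\label{s:sq}

\begin{df}
An \emph{infinitesimal datum} is a triple $\xi=(A,M,\delta)$, where $M$ is a $1$-connective $A$-module and $\delta:A\to A\oplus M$ is a derivation. For a functor $F$ on rings we put
\[A_\xi=A\times_{\delta,A\oplus M,0}A,\qquad F(\xi)=F(A)\times_{F(A\oplus M)}F(A).\]
We say that $F$ is \emph{$\xi$-cartesian} if $F(A_\xi)\to F(\xi)$ is an equivalence. We call $M$, and $\xi$, \emph{$d$-admissible} if $M$ is also $d$-connective and $\pi_d(M)$ is a finitely generated $\pi_0(A)$-module.
\end{df}

Every datum is $0$-admissible. Affines are $\xi$-cartesian for all $\xi$.

An \emph{extension} of $\xi$ is a datum $\eta=(B,M\otimes_AB,D)$, where $B$ is an $A$-algebra and $D$ is a derivation extending $\delta$. Connective modules patch along the square defining $A_\xi$ \cite[Thm.~16.2.0.2]{sag}. So the square defining $B_\eta$ is the base change of that square along $A_\xi\to B_\eta$, and in particular $B_\eta\otimes_{A_\xi}A\simeq B$. Conversely, the base change of the square to any $A_\xi$-algebra $B'$ comes from an extension $\eta$ with $B_\eta\simeq B'$. Extensions of $d$-admissible data are $d$-admissible.

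\section{Geometric stacks: Presentations}

From now on we fix $d\geq0$. Unless stated otherwise, stacks and geometric stacks are taken for $(\tau_d,\PP_d)$. A \emph{chart} is a $\PP_d$-morphism whose source is affine.

We use the basic properties of \cite[\S 1.3.3]{hagII}. Geometric stacks are stable under finite limits, and morphisms between them are representable. Such a morphism $Y\to X$ is in $\PP_d$ if there is a $\PP_d$-epimorphism $Z\to Y$ with $Z\to X$ in $\PP_d$. Being an affine morphism is local on the target \cite[Prop.~1.3.2.8]{hagII}.

\subsection{Cotangent complexes}\label{s:cot}

We say that $F$ has an \emph{affine higher diagonal} if $F\to F^{\partial\Delta^r}$ is affine for some $r$, and hence for all larger $r$. This property is stable under finite limits. If the diagonal of $F$ is $(n-1)$-representable, it holds for $r>n$.

For $x\in F(A)$ and a connective $A$-module $N$, let $\Der_F(x,N)$ be the fiber of $F(A\oplus N)\to F(A)$ at $x$. Assume that $F$ has an affine higher diagonal. For large $r$ the loop stack $\Omega^r_xF$ is affine over $\Spec A$, with a canonical section $e$. We put
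\[\LL_{F,x}=e^*\LL_{\Omega^r_xF/A}[-r].\]
This bounded below module satisfies
\[\Map(\LL_{F,x},N)\simeq\Omega^r\Der_F(x,N[r])\]
for connective $N$, and is determined by this formula \cite[Prop.~1.2.11.3]{hagII}. So it is independent of $r$, functorial in $(F,x)$, and the usual cotangent complex when $F$ is affine. It commutes with base change in $A$, and takes finite limits of stacks to finite colimits of modules. We define $\LL_{Y/X}$ as the cofiber of $\LL_X|_Y\to\LL_Y$. The transitivity and base change formulas then hold.

We do not yet know that $\LL_{F,x}$ corepresents derivations. There is a natural map
\begin{equation}\label{e:der}
\Der_F(x,N)\longrightarrow\Map(\LL_{F,x},N).
\end{equation}
Since $A\oplus N\simeq A\times_{A\oplus N[1]}A$, it is an equivalence as soon as $F$ is $(A,N[j],0)$-cartesian for all $j\geq1$.

\subsection{Hypergroupoids}

For a simplicial stack $U$ and a simplicial set $S$, let $U(S)$ be the limit of the $U_m$ over the simplices $\Delta^m\to S$. If $U$ is augmented to $X$, let $U_X(S)=U(S)\times_{X^S}X$ be the same limit computed over $X$. Thus $U_X(S)=U(S)$ when $S$ is contractible. We put $M_m(U)=U_X(\partial\Delta^m)$.

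The augmentation is a \emph{hypercover} if all the maps $U_m\to M_m(U)$ are epimorphisms. In that case $|U|\simeq X$. We also need the following converse.

\smallskip
(K)\quad\emph{If all the horn maps $U_m\to U(\Lambda^m_i)$ are epimorphisms, then $U\to|U|$ is a hypercover.}
\smallskip

For simplicial spaces, (K) holds because $U\to|U|$ is a fibration and a weak equivalence in the Kan--Quillen model structure of \cite{mg}, hence an acyclic fibration. It follows for stacks because our $\infty$-topos is hypercomplete and locally coherent, and so has enough points \cite[\S A.4]{sag}. See also \cite[\S A.5]{sag}.

\begin{df}\label{d:hyp}
A \emph{hypergroupoid of level $N\geq 1$} consists of a simplicial set $K$ and a contravariant diagram $\sigma\mapsto U_\sigma$ of affines on its category of simplices. For a horn $\lambda:\Lambda^m_i\to K$, let $U(\lambda)$ be the corresponding limit of the $U_\sigma$. We require the following.
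\begin{enumerate}
\item For every filler $\sigma\in K_m$ of $\lambda$, the map $U_\sigma\to U(\lambda)$ is in $\PP_d$.
\item There is a finite set $\Phi(\lambda)$ of fillers for which these maps are jointly surjective.
\item If $m\geq N$, then $\lambda$ has a unique filler $\sigma$, and $U_\sigma\simeq U(\lambda)$. We then take $\Phi(\lambda)=\{\sigma\}$.
\end{enumerate}
We also write $U$ for the simplicial stack $U_m=\coprod_{\sigma\in K_m}U_\sigma$.
\end{df}

\begin{prop}[compare \cite{pr}]\label{p:pres}
Every geometric stack $X$ is the realization of a hypergroupoid $U$ such that $\{U_v\to X\}_{v\in K_0}$ is an atlas.
\end{prop}

\begin{proof}
Let $X$ be $n$-geometric. We first build a semi-simplicial stack $V$ over $X$, each $V_m$ being a disjoint union of affines indexed by a set $K^V_m$. For $m\leq n$, let $V_m\to M_m(V)$ be an atlas of the geometric stack $M_m(V)$. We subdivide it so that each face map sends components into components. For $m>n$, put $V_m=M_m(V)$. This is affine over $V(\partial\Delta^m)$, and we index its components by those of $V(\partial\Delta^m)$. We obtain a semi-simplicial set $K^V$.

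Write $S^\flat$ for the semi-simplicial set underlying a simplicial set $S$. Put
\[U_m=V_X((\Delta^m)^\flat),\qquad K_m=\operatorname{Hom}((\Delta^m)^\flat,K^V).\]
Then $U_X(S)=V_X(S^\flat)$ for all $S$. Let $S\subset S'$ be finite simplicial sets. The map $U_X(S')\to U_X(S)$ is a finite composite of pullbacks of the maps $V_j\to M_j(V)$, one for each simplex of $S'$ not in $S$ of dimension $j\leq n$. So it is a $\PP_d$-epimorphism. If there is no such simplex it is an equivalence, and the corresponding map for $K$ is bijective. This shows that $U\to X$ is a hypercover, with $U_0\to X$ in $\PP_d$.

Let $T$ be the $(n+1)$-skeleton of $(\Delta^m)^\flat$. Its realization is a finite wedge of $(n+1)$-spheres, so $X\to X^{|T|}$ is affine. Hence $U_m=V_X(T)$ is affine over $V(T)$, which is a disjoint union of affines indexed by $K_m$. So the fibers $U_\sigma$ of $U_m\to K_m$ are affine. The conditions of Def.~\ref{d:hyp} follow, with $N=n+2$, by applying the previous paragraph to horn inclusions.
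\end{proof}

\begin{lem}\label{l:match}
Let $U$ be a hypergroupoid of level $N$, and $G=|U|$.
\begin{enumerate}
\item The map $f_m:U_m\to M_m(U)$ is an equivalence for $m\geq N-1$, and $G$ has an affine higher diagonal.
\item The complexes $Q_m=\LL_{U_m/M_m(U)}$ are $(-N)$-connective and have Tor-amplitude $\leq d$. If the complexes $\LL_{U_\sigma/U(\lambda)}$ have projective amplitude $\leq e$, so do the $Q_m$.
\item Let $K'\subset K$ be a simplicial subset containing $\Phi(\lambda)$ for each of its horns $\lambda$. Let $G'$ be the realization of the restriction of $U$ to $K'$. Then $\LL_{G'/G}=0$.
\item Let $(U^\alpha)$ be a cofiltered system of hypergroupoids of level $N$, all indexed by $K$, with $U_\sigma=\lim U^\alpha_\sigma$. Put $G_\alpha=|U^\alpha|$. Then $\colim\LL_{G_\alpha}|_G\simeq\LL_G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (K), $U\to G$ is a hypercover. The horn map factors as
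\[U_m\xrightarrow{f_m}M_m(U)\xrightarrow{g_m}U(\Lambda^m_0),\]
where $g_m$ is the pullback of $f_{m-1}$ along the epimorphism $U(\Lambda^m_0)\to M_{m-1}(U)$. For $m\geq N$ the composite is an equivalence, so the fibers of the epimorphism $f_m$ are loop spaces of fibers of $g_m$. Thus, if $f_m$ is $j$-connective, then $f_{m-1}$ is $(j+1)$-connective. By induction on $j$, the maps $f_m$ with $m\geq N-1$ are $j$-connective for all $j$. They are therefore equivalences.

It follows that the pullback of $G\to G^{\partial\Delta^N}$ along the epimorphism $U(\partial\Delta^N)\to G^{\partial\Delta^N}$ is $U_N\to U(\partial\Delta^N)$. This map is affine, because an $N$-simplex of $K$ is determined by its boundary.

(2) Put $H_m=\LL_{U_m/U(\Lambda^m_0)}$. The factorization above gives a cofiber sequence $d_0^*Q_{m-1}\to H_m\to Q_m$. Pulling back along the degeneracy $s_0$, we get a cofiber sequence
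\begin{equation}\label{e:Q}
Q_{m-1}\longrightarrow s_0^*H_m\longrightarrow s_0^*Q_m,
\end{equation}
natural in $U$. Since $Q_m=0$ for $m\geq N-1$, the claims follow by descending induction on $m$.

(3) and (4) The complexes $H_m$ are unchanged by restriction to $K'$, and they are compatible with cofiltered limits of affines. By \eqref{e:Q} and descending induction, the same is true of the $Q_m$. Now $\LL_G|_{U_0}$ is the fiber of $\LL_{U_0}\to Q_0$. So both claims hold on the vertices, and hence everywhere by flat descent.
\end{proof}

\subsection{Countable approximations}

\begin{prop}\label{p:approx}
Let $U$ be a hypergroupoid with $K$ countable. There are a directed poset $J$ and an inverse system $(U^\alpha)_{\alpha\in J}$ of hypergroupoids with $U_\sigma=\lim U^\alpha_\sigma$, such that each $U^\alpha_\sigma$ is the spectrum of a countable ring. They have the same index set $K$, level $N$ and sets $\Phi(\lambda)$ as $U$.
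\end{prop}

\begin{proof}
Represent the rings of the $U_\sigma$ by a strict diagram $R$ of simplicial rings. Its levelwise countable subdiagrams $R^\alpha$ form a directed poset, stable under unions of increasing sequences, with colimit $R$. Let $R(\lambda)$ be the ring of $U(\lambda)$. The conditions of Def.~\ref{d:hyp} are bounds on the Tor-amplitude of countably many modules:
\begin{itemize}
\item $R_\sigma$ over $R(\lambda)$, with bound $0$, and $\LL_{R_\sigma/R(\lambda)}$ over $R_\sigma$, with bound $d$;
\item the cofiber of $R(\lambda)\to\prod_{\sigma\in\Phi(\lambda)}R_\sigma$ over $R(\lambda)$, with bound $0$ if $m<N$ and $-1$ if $m\geq N$.
\end{itemize}
Each such pair $(B,L)$ of a ring and a module is a functor of the diagram. It commutes with filtered colimits and preserves countability.

A \emph{defect} of $R^\alpha$ is an element of $\pi_i(L^\alpha\otimes_{B^\alpha}\pi_0(B^\alpha)/\mathfrak a)$, where $\mathfrak a$ is finitely generated and $i$ exceeds the relevant bound. There are countably many defects. Each vanishes in the colimit, where $\mathfrak a$ is replaced by the ideal it generates. So all of them vanish in some larger countable subdiagram. Repeat this countably many times and take the union. The result has no nonzero defect, since any defect comes from a finite stage. Thus the countable subdiagrams satisfying the bounds are cofinal, and we let $J$ be the set of these.
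\end{proof}

\section{Atlases of bounded projective amplitude}

\begin{thm}\label{t:atlas}
Every geometric stack $X$ has an atlas $\{W\to X\}$ such that each $\LL_{W/X}$ has Tor-amplitude $\leq d$ and projective amplitude $\leq d+1$.
\end{thm}

\begin{proof}
Choose a presentation as in Prop.~\ref{p:pres}, and fix a vertex $v$. It is enough to construct a chart $W\to X$, with the stated bounds, through which $U_v\to X$ factors.

The vertex $v$ lies in a countable simplicial subset of $K$ that contains $\Phi(\lambda)$ for each of its horns. We restrict to this subset, and again denote the result by $K$ and $U$. Put $G=|U|$. There is a morphism $G\to X$, and $\LL_{G/X}=0$ by Lem.~\ref{l:match}(3). Choose $(U^\alpha)_{\alpha\in J}$ as in Prop.~\ref{p:approx}, and put $G_\alpha=|U^\alpha|$ and $\widehat G=\lim G_\alpha$.

\medskip\noindent\emph{Weights.}
A \emph{weight} is a family $S=(S_\alpha)_{\alpha\in J}$ of simplicial sets with $S_\beta\subset S_\alpha$ for $\beta\geq\alpha$. It is a presheaf on $\Delta\times J$. Let $U\{S\}$ be the limit of the stacks $U^\alpha_m$ over its category of elements. This construction takes unions, and pushouts along inclusions, to limits.

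For a finite simplicial set $T$ and $\alpha\in J$, let $T[\alpha]$ be the weight equal to $T$ at all $\beta\leq\alpha$ and empty elsewhere. Let $T[\infty]$ be the constant weight. Then
\[U\{T[\alpha]\}=U^\alpha(T),\qquad U\{T[\infty]\}=U(T).\]
If every $S_\alpha$ is contractible, the augmentations $U^\alpha\to G_\alpha$ induce a map $U\{S\}\to\widehat G$, natural in $S$.

Let $E_\alpha$ be the nerve of $\{\beta\in J:\beta\geq\alpha\}$. It is contractible, because $J$ is directed. The weight $E$ is built by attaching one cell $\Delta^\ell[\alpha_0]$ along $\partial\Delta^\ell[\alpha_0]$ for each chain $\alpha_0<\dots<\alpha_\ell$. We write $E\star T$ for the weight of joins $(E_\alpha\star T)$. It contains $E$ and $T[\infty]$.

A $C$-point of $U\{E\star T\}$ assigns to each $j$-simplex of the weight a locally constant function $\Spec C\to K_j$, its \emph{index}. We call the point \emph{bounded} if, for each $j$, only finitely many elements of $K_j$ occur as values of these functions. The bounded points form a substack $U\{E\star T\}^b$. Put
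\[Z_m=U\{E\star\Delta^m\}^b\qquad(m\geq-1),\]
where $\Delta^{-1}=\emptyset$. This is an augmented simplicial stack, with a simplicial map $Z_\bullet\to U_\bullet$.

\begin{lem}\label{l:hyper}
The augmentation $Z_\bullet\to Z_{-1}$ is a hypercover.
\end{lem}

\begin{proof}
The $m$-th matching object is $U\{E\star\partial\Delta^m\}^b$. Let $y$ be a $C$-point of it. We must lift $y$ to $Z_m$ over a cover of $C$.

Let $I\subset J$ be a finite subset with a greatest element $\omega$. Define a weight $S^I$ as follows. If $\alpha\leq\omega$, then $S^I_\alpha$ is the join of the nerve of $\{\beta\in I:\beta\geq\alpha\}$ with $\Delta^m$. Otherwise it is empty. Define $\partial S^I$ in the same way with $\partial\Delta^m$. These weights have directed unions $E\star\Delta^m$ and $E\star\partial\Delta^m$. So the stack of lifts of $y$ to $U\{E\star\Delta^m\}$ is the cofiltered limit of the stacks
\[Y_I=U\{S^I\}\times_{U\{\partial S^I\}}\Spec C.\]

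The nondegenerate simplices of $S^I$ not in $\partial S^I$ are the $c\star\Delta^m$, where $c$ is a possibly empty chain in $I$. For each chain $c$ not containing $\omega$, we pair $c\star\Delta^m$ with $(c\cup\omega)\star\Delta^m$. Both lie in $S^I_\beta$ exactly when $\beta\leq\alpha:=\min(c\cup\omega)$. Every other face of the second simplex either lies in $\partial S^I$, or has the form $(c'\cup\omega)\star\Delta^m$ with $c'$ shorter than $c$. Attaching the pairs in order of increasing length, we see that $S^I$ is obtained from $\partial S^I$ by finitely many pushouts of horn inclusions $\Lambda^p_i[\alpha]\subset\Delta^p[\alpha]$. Hence $Y_I\to\Spec C$ is a finite composite of pullbacks of horn maps of the $U^\alpha$.

We now choose bounds on the indices that do not depend on $I$. Let $\Gamma_j\subset K_j$ be the finite set of indices of $y$ in dimension $j$. Put $\Sigma_m=\emptyset$. For $p>m$, let $\Sigma_p$ be the union of the sets $\Phi(\lambda)$ over the horns $\lambda:\Lambda^p_i\to K$ whose $(p-1)$-faces lie in $\Sigma_{p-1}\cup\Gamma_{p-1}$. These sets are finite. For $p\geq m$, let $\Sigma'_p$ consist of $\Sigma_p$ and the faces of the elements of $\Sigma_{p+1}$.

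Let $Y_I^b\subset Y_I$ be the locus where each $c\star\Delta^m$ has index in $\Sigma'_p$, with $p$ its dimension. It is a finite disjoint union of affines, and it is in $\PP_d$ over $C$. It surjects onto $\Spec C$. Indeed, at each step above we may use a filler from $\Phi(\lambda)$. By induction, $(c\cup\omega)\star\Delta^m$ then has index in some $\Sigma_p$, and its face $c\star\Delta^m$ has index in $\Sigma'_{p-1}$.

The transition maps preserve these loci. By Lem.~\ref{l:P}(1), $\lim_IY_I^b$ is a $\PP_d$-cover of $\Spec C$. The tautological lift of $y$ over it is bounded.
\end{proof}

By Lem.~\ref{l:hyper} we obtain a morphism
\[Z_{-1}\simeq|Z_\bullet|\longrightarrow|U|=G.\]
Its composite with $G\to\widehat G$ is the canonical map $Z_{-1}\to\widehat G$. This follows from the naturality of the maps $U\{S\}\to\widehat G$ for the inclusions $E\subset E\star\Delta^m\supset\Delta^m[\infty]$.

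\medskip\noindent\emph{The chart.}
Restrict each $U^\alpha$ to the degenerate simplices on $v$. This gives a system $U^{\alpha,v}$ of simplicial affine schemes. Their horn maps are in $\PP_d$, though not necessarily surjective. Define $U^v\{S\}$ as before, using this system, and put
\[W=U^v\{E\}\subset Z_{-1},\qquad Z=U^v\{E\star\Delta^0\}\subset Z_0.\]
Both are affine, being limits of affines. We have a morphism $W\to G\to X$, and the two composites $Z\to W\to X$ and $Z\to U_v\to X$ agree.

The map $Z\to W$ is a $\PP_d$-cover. As in the proof of Lem.~\ref{l:hyper} with $m=0$, it is the limit over $I$ of pullbacks of the $\PP_d$-morphisms $U^v\{S^I\}\to U^v\{\partial S^I\}$. Each of these has a section, induced by the retraction sending the vertex $\Delta^0$ to $\omega$.

The map $Z\to U_v$ is in $\PP_d$. Indeed, $E\star\Delta^0$ is obtained from $\Delta^0[\infty]$ by attaching, in order of increasing length, each nonempty chain $c$ together with $c\star\Delta^0$. Each step is a pushout of a horn inclusion $\Lambda^p_p[\min c]\subset\Delta^p[\min c]$. Moreover $Z\to U_v$ has a section, induced by $E\star\Delta^0\to\Delta^0[\infty]$.

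So $Z\to X$ is in $\PP_d$, and therefore $W\to X$ is a chart. The section shows that $U_v\to X$ factors through it.

\medskip\noindent\emph{The cotangent complex.}
Each element $s\in(E_\alpha)_m$ gives a map $W\to U^\alpha_m$. For a weight $S$ over $E$, let $\mathcal L(S)$ be the colimit, over the elements of $S$, of the modules $\LL_{U^\alpha_m/G_\alpha}|_W$.

Take $S=E$. The colimit of the modules $\LL_{U^\alpha_m}|_W$ is $\LL_W$, because the ring of $W$ is the colimit of the corresponding rings. The colimit of the modules $\LL_{G_\alpha}|_W$ over the elements of $E$ is their colimit over $J$, because each $E_\alpha$ is contractible. Since $W\to\widehat G$ factors through $G$, this colimit is $\LL_G|_W$ by Lem.~\ref{l:match}(4). Hence
\[\mathcal L(E)\simeq\LL_{W/G}\simeq\LL_{W/X}.\]

The stack $M_\ell(U^\alpha)$ is a finite limit over $G_\alpha$. So the cofiber of $\mathcal L(\partial\Delta^\ell[\alpha])\to\mathcal L(\Delta^\ell[\alpha])$ is the pullback to $W$ of the complex $Q^\alpha_\ell=\LL_{U^\alpha_\ell/M_\ell(U^\alpha)}$. The skeleta of $E$ therefore give a filtration of $\LL_{W/X}$ whose $\ell$-th quotient is
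\[\bigoplus_{\alpha_0<\dots<\alpha_\ell}Q^{\alpha_0}_\ell|_W.\]
This quotient vanishes for $\ell\geq N-1$. The rings of $U^\alpha$ are countable. So by Lem.~\ref{l:count} and Lem.~\ref{l:match}(2), each $Q^\alpha_\ell$ is $(-N)$-connective, of Tor-amplitude $\leq d$ and of projective amplitude $\leq d+1$. The same is then true of $\LL_{W/X}$.
\end{proof}

\section{Geometric stacks: Obstruction theory}

A representable morphism is \emph{flat} if its pullback to every affine $T$ has an atlas that is flat over $T$. All charts of this pullback are then flat over $T$.

\begin{thm}\label{t:main}
Let $d\geq0$, and let $F$ be of one of the following two kinds.
\begin{enumerate}
\item[(a)] $F$ is an $n$-geometric stack for $(\tau_d,\PP_d)$, for some $n$.
\item[(b)] $F$ is a stack for the flat topology, and its diagonal is $n$-representable for $(\tau_d,\PP_d)$, for some $n$. There are flat morphisms $U_i\to F$, with $U_i$ affine, such that $\coprod U_i\to F$ is an epimorphism for the flat topology.
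\end{enumerate}
Then the following hold.
\begin{enumerate}
\item $F$ is $\xi$-cartesian for every $d$-admissible datum $\xi$.
\item For $x\in F(A)$, we have $\Der_F(x,N)\simeq\Map(\LL_{F,x},N)$ whenever $N[1]$ is $d$-admissible.
\item $F(A)\simeq\lim_rF(A_{\leq r})$ for every ring $A$.
\end{enumerate}
In particular, for $d=0$, the stack $F$ has an obstruction theory in the sense of \cite[Def.~1.4.2.1]{hagII}.
\end{thm}

\begin{proof}
Part (2) follows from (1), by \S\ref{s:cot}. We treat (a) by induction on $n$, the affine case being clear, and then (b). In both cases we may assume that the theorem holds for the pullbacks of the diagonal of $F$ to affines. Below, \emph{cover} means $\PP_d$-cover in case (a), and faithfully flat morphism in case (b). In either case $F$ satisfies descent along covers.

\medskip\noindent\emph{Reduction to a local statement.}
Let $\xi=(A,M,\delta)$ be $d$-admissible. For $x,y\in F(A_\xi)$, the stack of paths from $x$ to $y$ is a pullback of the diagonal, so it is $\xi$-cartesian. Hence $F(A_\xi)\to F(\xi)$ is an inclusion of connected components. The same holds for every extension of $\xi$.

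By \S\ref{s:sq}, the extensions $\eta$ of $\xi$ correspond to $A_\xi$-algebras. Both $F(B_\eta)$ and $F(\eta)$ satisfy descent along covers of $A_\xi$. So, given $z\in F(\xi)$, it suffices to find an extension $\eta=(B,M\otimes_AB,D)$ such that $A\to B$ is a cover and the image of $z$ in $F(\eta)$ comes from $F(B_\eta)$. Note that $A_\xi\to B_\eta$ is then a cover, by Lem.~\ref{l:P}(3).

The point $z$ consists of some $x\in F(A)$ and a path $\gamma$ from $\delta^*x$ to $0$ in $\Der_F(x,M)$. Let $U$ be the disjoint union of finitely many members of the atlas of $F$, chosen so that $x$ lifts to $U$ over a cover of $A$. Put
\[X=U\times_F\Spec A.\]
This is a pullback of the diagonal of $F$, so the theorem holds for $X$. Apply Thm.~\ref{t:atlas} to $X$. Finitely many of the resulting charts are jointly surjective onto $\Spec A$, and we take their disjoint union. We obtain a morphism $w:\Spec B\to X$ such that $A\to B$ is a cover and $\LL_{B/X}$ has Tor-amplitude $\leq d$ and projective amplitude $\leq d+1$.

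\medskip\noindent\emph{The obstruction class.}
Consider any morphism $w:\Spec B\to X$, with components $u\in U(B)$ and $a\in(\Spec A)(B)$. Put $N=M\otimes_AB$. We have
\[\Der_X(w,N)=\Der_{\Spec A}(a,N)\times_{\Der_F(x_B,N)}\Der_U(u,N).\]
So $\delta$, the zero derivation of $U$ and the path $\gamma$ define a point $\theta\in\Der_X(w,N)$. Since $N[1]$ is $(d+1)$-connective, part (2) for $X$ identifies $\theta$ with a morphism $\LL_{X,w}\to N$. It extends to $\LL_B$ if and only if the composite $\LL_{B/X}[-1]\to\LL_{X,w}\to N$ vanishes. We denote this composite by
\[o(w)\in[\LL_{B/X},N[1]].\]

\begin{lem}\label{l:step}
If $o(w)=0$, there is an extension $\eta=(B,N,D)$ of $\xi$ and a point of $U(B_\eta)$, lifting $u$, whose image in $F(\eta)$ is the image of $z$.
\end{lem}

\begin{proof}
A lift of $\theta$ to $\Map(\LL_B,N)$ gives three things. The first is a derivation $D$ of $B$ extending $\delta$, which defines $\eta$. The second is a path from $D^*u$ to $0$ in $\Der_U(u,N)$, which defines a point of $U(\eta)$. The third is a homotopy between the image of this path in $\Der_F(x_B,N)$ and the image of $\gamma$. Finally $U(\eta)\simeq U(B_\eta)$, because $U$ is affine.
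\end{proof}

\medskip\noindent\emph{Proof of (1).}
By Lem.~\ref{l:step}, it remains to find $w$ with $o(w)=0$ and $A\to B$ a cover. Take the morphism $w$ constructed above. If $M$ is $(d+1)$-connective, then $N[1]$ is $(d+2)$-connective and $o(w)=0$. This is always the case when $d=0$.

In general, choose $A^r[d]\to M$ with $(d+1)$-connective cofiber $M'$. Since $[\LL_{B/X},M'\otimes_AB[1]]=0$, the class $o(w)$ lifts to a morphism $e:\LL_{B/X}\to B^r[d+1]$. Let $B\to B_1$ be given by Lem.~\ref{l:kill}, and let $w_1:\Spec B_1\to X$ be the composite. Put $N_1=N\otimes_BB_1$. In the cofiber sequence
\[\LL_{B/X}\otimes_BB_1\longrightarrow\LL_{B_1/X}\longrightarrow\LL_{B_1/B},\]
the class $o(w_1)$ restricts to $o(w)\otimes_BB_1=0$ on the first term. So it comes from $[\LL_{B_1/B},N_1[1]]$. This group vanishes, because $\LL_{B_1/B}$ has projective amplitude $\leq1$ and $N_1[1]$ is $2$-connective. Thus $o(w_1)=0$, and $A\to B_1$ is a cover.

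\medskip\noindent\emph{Proof of (3).}
As before, the map $F(A)\to\lim F(A_{\leq r})$ is an inclusion of components. Both sides satisfy descent along covers of $A$, since $B_{\leq r}\simeq B\otimes_AA_{\leq r}$ for flat $B$. So it suffices to show that a compatible family $(x_r)_{r\geq d}$ comes from $F(B)$ for some cover $A\to B$.

Choose $U$ for the point $x_d$, and put $X_r=U\times_F\Spec A_{\leq r}$. We construct compatible morphisms $w_r:\Spec B_r\to X_r$, where $B_r$ is a cover of $A_{\leq r}$ and $\LL_{B_r/X_r}$ has projective amplitude $\leq d+1$. For $r=d$ we use Thm.~\ref{t:atlas}, as above.

The ring $A_{\leq r+1}$ is the square zero extension of $A_{\leq r}$ attached to a datum with module $\pi_{r+1}(A)[r+2]$ \cite[Lem.~2.2.1.1]{hagII}. This module is $(d+1)$-connective, so the class $o(w_r)$ attached to $x_{r+1}$ vanishes. Lem.~\ref{l:step} and part (1) give a cover $B_{r+1}$ of $A_{\leq r+1}$ and a morphism $w_{r+1}$ whose pullback to $X_r$ is $w_r$. Then $\LL_{B_{r+1}/X_{r+1}}$ restricts to $\LL_{B_r/X_r}$. It has the same projective amplitude, because $\pi_0(B_{r+1})=\pi_0(B_r)$.

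The ring $B=\lim B_r$ is a cover of $A$, with $B_{\leq r}\simeq B_r$. The $w_r$ define a point of $\lim U(B_r)\simeq U(B)$, and its image in $F(B)$ induces the family $(x_r)$.
\end{proof}

\begin{cor}\label{c:rel}
\begin{enumerate}
\item Every $n$-representable morphism of stacks for $(\tau_0,\PP_0)$ has an obstruction theory.
\item If $Y\to X$ is a $\PP_d$-morphism of geometric stacks, then $\LL_{Y/X}$ has Tor-amplitude $\leq d$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Thm.~\ref{t:main} and \cite[Lem.~1.4.2.3]{hagII}. For (2) we may assume that $X$ is affine. For the charts $W\to Y$ of Thm.~\ref{t:atlas}, the complex $\LL_{Y/X}|_W$ is the fiber of $\LL_{W/X}\to\LL_{W/Y}$. Both of these have Tor-amplitude $\leq d$.
\end{proof}

\begin{rmk}
The argument also recovers \cite[Cor.~2.2.3.3]{hagII}. For the \'etale topology and smooth morphisms, the proof of Lem.~\ref{l:match}(2) shows that the atlas of Prop.~\ref{p:pres} already satisfies the conclusion of Thm.~\ref{t:atlas} with $d=0$. The proof of Thm.~\ref{t:main} then applies, with smooth covers.
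\end{rmk}

\begin{rmk}\label{r:fg}
Finite generation is used only through Lem.~\ref{l:kill}, which fails for infinite $r$. For $B=\mathbb{Z}[t]$, consider the class in $\operatorname{Ext}^1_B(B[t^{-1}],B^{(\mathbb N)})$ of the standard free resolution of $B[t^{-1}]$. It survives every faithfully flat base change, because projectivity descends \cite{rg}.
\end{rmk}

\section{Some examples}

\subsection{Failure of Artin's conditions}\label{s:fail}

Let $R=k[x,y]$, with $k$ an uncountable field. The flat module $k(x,y)$ has projective dimension $2$ \cite{ka}. Choose exact sequences
\[0\to N_1\to P_0\to k(x,y)\to0,\qquad 0\to N_2\to P_1\to N_1\to0,\]
with $P_0$ and $P_1$ free. Then $N_1$ is flat and not projective. Consider the discrete rings
\[A=\Sym_R(N_1),\qquad B=\Sym_R(P_0),\qquad A'=\Sym_R(P_1)/(N_2)^2.\]
By Lazard's theorem, both sequences are filtered colimits of split ones. So $B$ is a filtered colimit of polynomial $A$-algebras, and $A'$ is a square zero extension of $A$ with kernel $I\simeq N_2\otimes_RA$.

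\begin{prop}\label{p:nolift}
The $\PP_0$-cover $A\to B$ is not formally smooth. If $C'$ is any faithfully flat $A'$-algebra, there is no morphism of $A$-algebras $B\to C'/IC'$.
\end{prop}

\begin{proof}
The module $\LL_{B/A}=k(x,y)\otimes_RB$ is not projective, which gives the first claim. Put $C=C'/IC'$, so that $IC'\simeq N_2\otimes_RC$. Given $B\to C$, lift the induced map $P_0\to C$ to an $R$-linear map $P_0\to C'$. Subtract the composite $P_1\to P_0\to C'$ from the tautological map $P_1\to C'$. We get a map $P_1\to N_2\otimes_RC$ that restricts to $n\mapsto n\otimes1$ on $N_2$. So $N_2\otimes_RC\to P_1\otimes_RC$ is split, and $N_1\otimes_RC$ is projective. Since $C$ is faithfully flat over $R$, the module $N_1$ is projective by \cite{rg}. This is a contradiction.
\end{proof}

In this context formally i-smooth means formally smooth \cite[Prop.~2.2.2.5]{hagII}. So the first of Artin's conditions fails for every $(\tau_d,\PP_d)$.

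\subsection{Stacks with an fpqc atlas}

\begin{cor}\label{c:fpqc}
Let $F$ be a stack for the flat topology, with a flat atlas as in Thm.~\ref{t:main}(b). Assume that its diagonal is representable by $n$-geometric derived Artin stacks, for instance by derived schemes or algebraic spaces. Then $F$ has an obstruction theory and is nilcomplete.
\end{cor}

\begin{proof}
The pullbacks of the diagonal to affines are stacks for the flat topology, hence for $\tau_0$. A derived Artin stack that is a $\tau_0$-stack is geometric for $(\tau_0,\PP_0)$. This follows by induction on $n$, since smooth morphisms are in $\PP_0$. So Thm.~\ref{t:main}(b) applies with $d=0$.
\end{proof}

When the diagonal is affine, this also follows directly from the patching of flat algebras, and we do not claim that case as new.

\subsection{Cohomology of flat group schemes}

Let $k$ be a discrete noetherian ring, and $G$ a flat affine commutative $k$-group scheme, not necessarily of finite type. Let $\ell_G$ be the restriction of $\LL_{G/k}$ to the unit section. Put $d=0$ if $k$ contains $\mathbb{Q}$, and $d=1$ otherwise.

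\begin{cor}\label{c:group}
Let $A'\to A$ be a surjection of discrete $k$-algebras whose kernel $I$ has square zero. If $d=1$, assume that $I$ is finitely generated. Then there is a fiber sequence
\[R\operatorname{Hom}_k(\ell_G,I)\longrightarrow R\Gamma_{\tau_d}(A',G)\longrightarrow R\Gamma_{\tau_d}(A,G).\]
\end{cor}

\begin{proof}
We first show that $G\to\Spec k$ is in $\PP_d$. Over a field, $G$ is a cofiltered limit of group schemes of finite type. These are local complete intersections, and smooth in characteristic zero. So $\pi_i(\ell_G\otimes\kappa(\mathfrak p))=0$ for $i>d$ and all primes $\mathfrak p$.

We deduce that $\pi_i(\ell_G\otimes k/\mathfrak p)=0$ for $i>d$, by noetherian induction on $\mathfrak p$. For $f\notin\mathfrak p$, the induction hypothesis gives $\pi_{i+1}(\ell_G\otimes k/(\mathfrak p,f))=0$. So $f$ acts injectively on $\pi_i(\ell_G\otimes k/\mathfrak p)$, which therefore embeds in $\pi_i(\ell_G\otimes\kappa(\mathfrak p))=0$. Thus $\ell_G$ has Tor-amplitude $\leq d$, and so does its pullback $\LL_{G/k}$.

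By \cite[Prop.~1.3.4.2]{hagII} and induction on $n$, the stacks $K(G,n)$ are geometric. The cotangent complex of $K(G,n)$ over $k$ at the base point is $\ell_G[-n]$. Write $A'=A_\xi$ with $\xi=(A,I[1],\delta)$, a $d$-admissible datum. Apply Thm.~\ref{t:main} to all the $K(G,n)$. Part (1) shows that $R\Gamma_{\tau_d}(-,G)$ is $\xi$-cartesian. Part (2) shows that
\[R\Gamma_{\tau_d}(A\oplus I[1],G)\simeq R\Gamma_{\tau_d}(A,G)\oplus R\operatorname{Hom}_k(\ell_G,I[1]).\]
Together these give the fiber sequence.
\end{proof}

\end{document}
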